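\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\bu{{\bf u}} \def\bv{{\bf v}} \def\be{{\bf e}} \def\ba{{\bf a}}
\def\bb{{\bf b}} \def\bg{{\bf g}} \def\bz{{\bf z}} \def\by{{\bf y}}
\def\br{{\bf r}} \def\bG{{\bf G}} \def\bU{{\bf U}} \def\bZ{{\bf Z}}
\def\bF{{\bf F}} \def\bR{{\bf R}} \def\bN{{\bf N}} \def\bY{{\bf Y}}
\def\bL{{\bf L}} \def\bH{{\bf H}} \def\bV{{\bf V}} \def\bX{{\bf X}}
\def\tu{\widetilde{\bf u}} \def\te{\widetilde{\bf e}} \def\ta{\widetilde{\bf a}}
\def\hu{\widehat{\bf u}}
\def\bxi{\boldsymbol{\xi}} \def\bet{\boldsymbol{\eta}} \def\bchi{\boldsymbol{\chi}}
\def\eps{\varepsilon}
\def\TV{\mathop{\rm TV}\nolimits}

\title{Optimal second-order error estimates of a weighted projection scheme for the Navier-Stokes equations in non-smooth domains}
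\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We introduce a linear, fully segregated projection scheme for the three-dimensional incompressible Navier-Stokes equations. Each time step solves one scalar problem per velocity component and one for the pressure. The projection is weighted by a fixed function which vanishes at the wall, so that no artificial boundary condition is imposed on the pressure.

In every bounded domain the scheme is unconditionally stable and of order $O(k^2)$ for the velocity in the energy norms, with constants which do not depend on the shape of the domain. The pressure is of order $O(k^2)$ in every Lipschitz domain. For flows started from rest, second order holds for the velocity gradient and the pressure at each time level, in arbitrary domains.

With Taylor-Hood elements we obtain $O(k^2+h^2)$ for velocity and pressure in any Lipschitz polyhedron, with no relation between the time step $k$ and the mesh size $h$, and without $H^2$-regularity of the Poisson or Stokes problems.
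\end{abstract}

\section*{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain (an open connected set). The velocity $\bu$ and the pressure $p$ of an incompressible fluid with viscosity $\nu>0$, driven by a force ${\bf f}$, satisfy
$$
\left\{\begin{array}{rcll}
\bu_t+(\bu\cdot\nabla)\bu-\nu\Delta\bu+\nabla p&=&{\bf f}&\hbox{in }\Omega\times(0,T),\\
\nabla\cdot\bu&=&0&\hbox{in }\Omega\times(0,T),\\
\bu&=&{\bf 0}&\hbox{on }\partial\Omega\times(0,T),\\
\bu|_{t=0}&=&\bu_0&\hbox{in }\Omega .
\end{array}\right.
\leqno{(P)}
$$
After a rescaling we take $\nu=1$. Let $k=T/M\le1$, $t_m=mk$ and $\kappa=2k/3$. For a sequence $(a^m)$ we write
$$
\delta a^m=a^m-a^{m-1},\qquad \delta_ta^m=\frac{\delta a^m}{k},\qquad
Da^{m+1}=\frac{3a^{m+1}-4a^m+a^{m-1}}{2k},
$$
and $a^*=2a^m-a^{m-1}$ is its extrapolation to the level $m+1$. The discrete norms in time are $\|a\|_{l^2(B)}^2=k\sum_{m=1}^M\|a^m\|_B^2$ and $\|a\|_{l^\infty(B)}=\max_{1\le m\le M}\|a^m\|_B$. Constants $C$ never depend on $k$ or $h$.

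Projection methods go back to Chorin \cite{chorin} and Temam \cite{temam}, and their second-order incremental version to Van Kan \cite{vankan}. They replace the saddle-point problem of an implicit step by scalar elliptic problems. Two well-known defects come with this: the corrected velocity slips at the wall, and the pressure is forced to satisfy a Neumann condition which the exact pressure does not satisfy.

At first order these defects are harmless in the energy norms. Guill\'en-Gonz\'alez and Redondo-Neble \cite{grn} proved order $O(k+h)$ for velocity and pressure in a fully segregated incremental scheme, without constraints on $h$ and $k$, in $H^2$-regular domains. They point to a segregated second-order scheme as the next step.

At second order, accuracy is lost. For the standard BDF2 scheme the classical estimates are $O(k^2)$ for the velocity in $\bL^2$, but only $O(k)$ for its gradient and for the pressure \cite{guermond,gms}. For the rotational form \cite{tmv}, Guermond and Shen \cite{gs04} improved the last two to $O(k^{3/2})$ in $l^2(L^2)$, and the experiments in \cite{gms} show a real loss of order in domains with corners.

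Full order has been proved recently for two other families. Huang and Shen \cite{hs23,hs25} treat shifted versions, of orders two to four, of the consistent splitting scheme \cite{gs03}. Their analysis is discrete in time only, and it relies on a commutator estimate for $C^3$ domains \cite{llp}. Mao, Xi and Zhang \cite{mxz} obtain optimal fully discrete estimates, at all time levels, for a BDF2 artificial compressibility scheme. That scheme couples the velocity components through a grad-div term of size $1/k$, and the proof assumes $H^2$-regularity of the Stokes problem and small $h$ and $k$.

In this paper we keep the structure of the incremental scheme and change only the metric of the projection. In an implicit Stokes step, a pressure increment $\phi$ changes the velocity by $-(\kappa^{-1}-\Delta)^{-1}\nabla\phi$, with Dirichlet conditions. The classical scheme replaces this by $-\kappa\nabla\phi$. We replace it by $-w\nabla\phi$, where
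\begin{equation}\label{landscape}
\kappa^{-1}w-\Delta w=1\quad\hbox{in }\Omega,\qquad w=0\quad\hbox{on }\partial\Omega .
\end{equation}
In a convex polyhedron one can take instead $w=\kappa\,(1-e^{-d/\sqrt\kappa})$, where $d$ is the distance to the boundary. We prove the following results for the full nonlinear problem, the error estimates being for sufficiently regular solutions.
\begin{itemize}
\item In every bounded domain the scheme is unconditionally stable (Theorem~\ref{th:stab}) and the velocity is $O(k^2)$ in $l^\infty(\bL^2)\cap l^2(\bH^1)$ (Theorem~\ref{th:vel}). With the weight \eqref{landscape}, the geometry enters the constants only through the diameter. The $\bH^1$ estimate is for a post-processed velocity.
\item In every Lipschitz domain the pressure is $O(k^2)$ in $l^2(L^2)$ (Theorem~\ref{th:pres}).
\item For flows started from rest, the velocity is $O(k^2)$ in $l^\infty(\bH^1)$ and $\nabla p$ is $O(k^2)$ in $l^\infty(\bH^{-1})$, again in every bounded domain (Theorem~\ref{th:unif}).
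\item In smooth domains the end-of-step velocity is exactly divergence-free, satisfies exactly the no-slip condition, and needs no post-processing (Proposition~\ref{pr:smooth}).
\item With Taylor-Hood elements the order is $O(k^2+h^2)$ in any Lipschitz polyhedron, for all $h$ and $k$ (Theorem~\ref{th:fe}).
\end{itemize}
To our knowledge, second order for the pressure had not been proved in a non-smooth domain for any scheme which solves only scalar problems.

The closest earlier idea that we know is the SIMPLEX iteration of Van Doormaal and Raithby \cite{simplex}. In that finite volume solver, the coefficients of the pressure-correction equation are found by solving the momentum system with a uniform pressure difference, which is a discrete analogue of \eqref{landscape}. We know of no stability or error analysis for it. The solution of \eqref{landscape} is the landscape function of Filoche and Mayboroda \cite{fm}, and identity \eqref{ground} below is the classical ground state representation, in the form used in \cite{adfjm}. Comparing a scheme with a corrected exact velocity is also a known device, see for instance \cite{mxz}.

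Section 1 deals with the time discrete scheme: weights, stability, error equations, and estimates for the velocity and the pressure. Section 2 treats the finite element scheme. Section 3 gives conclusions and the limits of the analysis.

We use the discrete Gronwall lemma in its explicit form: if nonnegative numbers satisfy $a_{r+1}+b_{r+1}\le B+Ck\sum_{m=0}^ra_m$ for $0\le r<M$, with $a_0\le B$, then $a_{r+1}+b_{r+1}\le Be^{CT}$.

\section{Time discrete scheme (Algorithm 1)}

We write $|\cdot|$ and $(\cdot,\cdot)$ for the norm and product of $L^2(\Omega)$; under an integral sign $|\cdot|$ is the pointwise modulus. In $H^1_0(\Omega)$ we use $\|v\|=|\nabla v|$, with dual norm $\|\cdot\|_{-1}$. The space $\bV$ is the closure in $\bH^1_0$ of the divergence-free test fields. For fields in $\bH^1_0$, set
$$
C(\ba,\bb)=(\ba\cdot\nabla)\bb+\tfrac12(\nabla\cdot\ba)\bb,\qquad
c(\ba,\bb,\bv)=\tfrac12((\ba\cdot\nabla)\bb,\bv)-\tfrac12((\ba\cdot\nabla)\bv,\bb),
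$$
so that $c(\ba,\bb,\bv)=\langle C(\ba,\bb),\bv\rangle$ and $c(\ba,\bv,\bv)=0$. If $\bu\in\bV\cap\bL^\infty\cap{\bf W}^{1,3}$, then
\begin{equation}\label{tri}
\begin{gathered}
|c(\ba,\bu,\bv)|+|c(\bu,\ba,\bv)|\le C\|\bu\|_{L^\infty\cap W^{1,3}}\,|\ba|\,\|\bv\|,\\
|c(\ba,\bb,\bv)|\le C|\ba|^{1/2}\|\ba\|^{1/2}\|\bb\|\,\|\bv\| .
\end{gathered}
\end{equation}
These constants are universal, since only the Sobolev inequality in $H^1_0$ is involved.

\subsection{Admissible weights}

Let $\bX$ be either $\bH^1(\Omega)$ or $\bH^1(\Omega)\cap\bL^\infty(\Omega)$. A locally Lipschitz function $w$, with $0<w\le\kappa$ in $\Omega$, is an \emph{admissible weight} if the following properties hold with $C_w$ independent of $k$.
\begin{description}
\item[(W1)] $\displaystyle\int_\Omega\Big(\frac1w-\frac1\kappa\Big)v^2\le\|v\|^2$ for all $v\in H^1_0$.
\item[(W2)] $|v\nabla w|\le C_w\kappa\|v\|$ for all $v\in H^1_0$.
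\item[(W3)] If $\bg\in\bX$, then $w\bg\in\bH^1_0$, and $\rho(\bg):=(\kappa^{-1}-\Delta)(w\bg)-\bg$ satisfies $\|\rho(\bg)\|_{-1}\le C_w\kappa\|\bg\|_\bX$.
\end{description}
The classical choice $w\equiv\kappa$ satisfies (W1) and (W2), but not (W3). Testing $\rho(\bg)$ by $w\bg$, we get
\begin{equation}\label{wg}
\|w\bg\|\le Ck^{1/2}\|\bg\|_\bX .
\end{equation}

\begin{lemma}\label{le:w1}
In every bounded domain, the solution $w\in H^1_0$ of \eqref{landscape} is admissible, with $\bX=\bH^1$ and $C_w=2$.
\end{lemma}
\begin{proof}
The function $w$ is smooth in $\Omega$, and $0<w\le\kappa$ by the maximum principle. For $v\in C_c^\infty(\Omega)$, testing \eqref{landscape} by $v^2/w$ gives
\begin{equation}\label{ground}
\|v\|^2=\int_\Omega\Big(\frac1w-\frac1\kappa\Big)v^2+\int_\Omega\frac{|w\nabla v-v\nabla w|^2}{w^2}.
\end{equation}
Both terms are nonnegative. This gives (W1) and $|w\nabla v-v\nabla w|\le\kappa\|v\|$, hence (W2), and both extend to $H^1_0$ by density.

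If $g\in H^1\cap L^\infty$ is scalar, then $wg\in H^1_0$. Testing \eqref{landscape} by $gv$,
$$
\langle\rho(g),v\rangle=(\nabla(wg),\nabla v)-(\nabla w,\nabla(gv))=(\nabla g,w\nabla v-v\nabla w)\le\kappa|\nabla g|\,\|v\| .
$$
Thus (W3) and \eqref{wg} hold for bounded $g$, with the $H^1$-norm on the right. Truncation extends them to all of $H^1$.
\end{proof}

\begin{lemma}\label{le:w2}
In a convex polyhedron, $w=\kappa(1-e^{-d/\sqrt\kappa})$ is admissible, with $\bX=\bH^1\cap\bL^\infty$.
\end{lemma}
\begin{proof}
Let $\tau=\sqrt\kappa$ and let $\ell_1,\dots,\ell_n$ be the distances to the planes of the faces. They are affine in $\Omega$, and $d=\min\ell_i$. Put $s_i=e^{-\ell_i/\tau}$, so that $\kappa\Delta s_i=s_i$ and $w=\kappa(1-\max s_i)$.

As a minimum of solutions, $w$ satisfies $\kappa^{-1}w-\Delta w\ge1$. The computation leading to \eqref{ground} then gives (W1). Since $|\nabla s_i|\le1/d$ pointwise, (W2) follows from Hardy's inequality $|v/d|\le2\|v\|$.

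For (W3), let $S=\sum s_i$ and $s'=S-\max s_i$. Using $\kappa\Delta S=S$, we find for scalar $g$
$$
\rho(g)=-\kappa\Delta g+\kappa\nabla S\cdot\nabla g+\kappa\nabla\cdot(S\nabla g)+(1-\kappa\Delta)(s'g).
$$
By Hardy's inequality, the first three terms are bounded in $H^{-1}$ by $C\kappa|\nabla g|$. Where $\ell_i$ is the smallest distance, $s'=\sum_{j\ne i}s_j$. Hence, pointwise,
$$
\frac{d\,s'}{\tau}+\tau|\nabla s'|\le2\Theta,\qquad \Theta:=\sum_{i<j}e^{-(\ell_i+\ell_j)/(4\tau)} .
$$
We have $\|\Theta\|_{L^2}\le C\tau$, because either $\ell_i,\ell_j$ are independent coordinates or $\ell_i+\ell_j$ is a positive constant. Therefore
$$
|(s'g,v)|\le\|g\|_{L^\infty}|d\,s'|\,|v/d|\le C\kappa\|g\|_{L^\infty}\|v\|,
\qquad |\nabla(s'g)|\le C\big(\|g\|_{L^\infty}+|\nabla g|\big),
$$
which bounds the last term.
\end{proof}

From now on $w$ is an admissible weight. Pressures belong to the Hilbert space
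$$
Q=\Big\{q\in H^1_{loc}(\Omega):\ |q|_w^2:=\int_\Omega w|\nabla q|^2<\infty\Big\}\Big/\R .
$$
By (W1),
\begin{equation}\label{dual}
|(\nabla q,\bv)|\le|q|_w\big(\kappa^{-1}|\bv|^2+\|\bv\|^2\big)^{1/2}\qquad\forall\,q\in Q,\ \bv\in\bH^1_0 .
\end{equation}
In particular $\nabla q\in\bH^{-1}$, and $(\nabla q,\bv)=0$ for $\bv\in\bV$. In a Lipschitz domain, Ne\v cas' theorem gives $Q\subset L^2/\R$. There we normalize pressures to have zero mean, and $|q|\le C\|\nabla q\|_{-1}$.

\subsection{Description of the time scheme}

\noindent{\bf Algorithm 1.}
\begin{description}
\item[Initialization:] Take $\bu^{-1},\bu^0\in\bV$ and $p^0\in Q$. Set $\tu^j=\bu^j$ for $j=-1,0$.
\item[Sub-step 1:] Find $\tu^{m+1}\in\bH^1_0$ such that
$$
\frac{3\tu^{m+1}-4\bu^m+\bu^{m-1}}{2k}+C(\tu^*,\tu^{m+1})-\Delta\tu^{m+1}+\nabla p^m={\bf f}(t_{m+1}).
\leqno{(S_1)^{m+1}}
$$
\item[Sub-step 2:] Find $p^{m+1}\in Q$, and define $\bu^{m+1}$, by
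$$
(w\nabla\delta p^{m+1},\nabla q)=(\tu^{m+1},\nabla q)\quad\forall\,q\in Q,\qquad
\bu^{m+1}=\tu^{m+1}-w\nabla\delta p^{m+1}.
\leqno{(S_2)^{m+1}}
$$
\end{description}

Both sub-steps are well posed, by \eqref{dual} and the Lax-Milgram lemma. Some comments are useful.
\begin{itemize}
\item Sub-step 2 is the orthogonal projection in $\bL^2(dx/w)$ onto the fields with $(\bu,\nabla q)=0$ for all $q\in Q$. Its operator does not change with $m$.
\item The end-of-step velocity can be eliminated. With $\delta p^j:=0$ for $j\le0$, Sub-step 1 reads
$$
D\tu^{m+1}+C(\tu^*,\tu^{m+1})-\Delta\tu^{m+1}+\nabla p^m+\frac{w}{3\kappa}\nabla(4\delta p^m-\delta p^{m-1})={\bf f}(t_{m+1}).
$$
The three components of the velocity and the pressure are thus computed separately.
\item Let $K=(\kappa^{-1}-\Delta)^{-1}$, with Dirichlet conditions. When the velocity gradient is wanted at some $t_m$, we compute
\begin{equation}\label{post}
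\hu^m=\tu^m-K\nabla\delta p^m .
\end{equation}
This takes three more scalar solves, and $\hu^m$ is not used in later steps.
\end{itemize}

We write the proofs of Sections 1.3--1.7 so that they also apply in Section 2. Thus $(\bY,Q_*)$ denotes either $(\bH^1_0,Q)$, and then $h=0$, or the finite element pair of Section 2. The equations of Algorithm 1, and the one defining $K$, are posed and tested in $\bY$ and $Q_*$. The starting velocities lie in $\bY$ and are orthogonal to $\nabla Q_*$. We set
$$
\eps=k^2+h^2,\qquad \varpi=\max(k^{1/2},h).
$$
Besides the inverse inequality $h\|\bv\|\le C|\bv|$ in $\bY$, we use two operators, which are the identity when $h=0$.
\begin{description}
\item[(F1)] $\Pi$ maps $\bH^1_0$ into $\bY$ and is bounded in $\bL^2$ and in $\bH^1_0$. It satisfies $|\bv-\Pi\bv|\le Ch\|\bv\|$ and $(\bv-\Pi\bv,\nabla q)=0$ for $q\in Q_*$.
\item[(F2)] $J$ is the $L^2$-projector onto the closure of $Q_*+\R$. It is bounded in $H^1$, and $|\nabla(\psi-J\psi)|\le Ch^{1/4}\|\psi\|_{H^{5/4}}$.
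\end{description}

\subsection{Unconditional stability}

The scheme and its errors solve a linear problem of the following form: $\ta^{m+1}\in\bY$, $q^{m+1}\in Q_*$, and for all $\bv\in\bY$ and $q\in Q_*$,
$$
\left\{\begin{array}{l}
\displaystyle\Big(\frac{3\ta^{m+1}-4\ba^m+\ba^{m-1}}{2k},\bv\Big)+(\nabla\ta^{m+1},\nabla\bv)+(\nabla q^m,\bv)=\langle\bF^{m+1},\bv\rangle,\\[2mm]
\ba^{m+1}=\ta^{m+1}-w\nabla\delta q^{m+1},\qquad(\ba^{m+1},\nabla q)=0,
\end{array}\right.
\leqno{(L)}
$$
where $\ba^0$ is orthogonal to $\nabla Q_*$. Define the energy
$$
E^m=|\ba^m|^2+|2\ba^m-\ba^{m-1}|^2+4\int_\Omega\Big(\frac\kappa w-1\Big)|\ba^m|^2+3\kappa|q^m|_w^2 .
$$

\begin{lemma}[Energy inequality]\label{le:energy}
Every solution of $(L)$ satisfies
\begin{equation}\label{energy}
E^{m+1}-E^m+\kappa\|\ta^{m+1}\|^2+\kappa|\delta q^{m+1}|_w^2\le6\kappa\langle\bF^{m+1},\ta^{m+1}\rangle
\end{equation}
and $|\ta^{m+1}|^2\le2(E^{m+1}+E^m)$.
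\end{lemma}
\begin{proof}
Omit the index $m+1$, and put
$$
\bG=w\nabla\delta q,\qquad\sigma=\frac w\kappa\in(0,1],\qquad\bb=\frac{4\ba^m-\ba^{m-1}}3,\qquad{\bf c}=\frac{5\ba-2\ba^m}3 .
$$
We test $(L)$ by $\ta=\ba+\bG$. The orthogonality of $\ba$ and $\ba^m$ to $\nabla Q_*$ gives
$$
(\nabla q^m,\ta)=\tfrac12\big(|q|_w^2-|q^m|_w^2\big)-\tfrac12\int_\Omega\frac{|\bG|^2}w,\qquad\int_\Omega\frac{{\bf c}\cdot\bG}w=0 .
$$
Applying (W1) to five sixths of the viscous term, we obtain
$$
\langle\bF,\ta\rangle\ge\tfrac16\|\ta\|^2+\tfrac12\big(|q|_w^2-|q^m|_w^2\big)+\int_\Omega\frac{\sigma\Phi_1+(1-\sigma)\Phi_0}{w},
$$
where
$$
\Phi_1=(\ta-\bb)\cdot\ta-\tfrac12|\bG|^2-{\bf c}\cdot\bG,\qquad
\Phi_0=\tfrac56|\ta|^2-\tfrac12|\bG|^2-{\bf c}\cdot\bG .
$$
Expanding the squares, one checks the pointwise identities
\begin{align*}
6\Phi_1&=|\ba|^2+|2\ba-\ba^m|^2-|\ba^m|^2-|2\ba^m-\ba^{m-1}|^2+|\ba-2\ba^m+\ba^{m-1}+\bG|^2+2|\bG|^2,\\
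6\Phi_0&=4\big(|\ba|^2-|\ba^m|^2\big)+|\ba|^2+|2\ba^m+\bG|^2+|\bG|^2 .
\end{align*}
Since $\kappa\sigma/w=1$, multiplication by $6\kappa$ gives \eqref{energy}. The last claim follows from
$|\ta|^2\le\kappa\int_\Omega|\ta|^2/w=\kappa\int_\Omega|\ba|^2/w+\kappa|\delta q|_w^2$.
\end{proof}

Take $\bF^{m+1}={\bf f}(t_{m+1})-C(\tu^*,\tu^{m+1})$ in \eqref{energy}. The convective term does not contribute, and Young's inequality gives the following result.

\begin{theorem}[Stability]\label{th:stab}
In every bounded domain, the energy of Algorithm 1 satisfies, for $r\le M$,
$$
E^r+\frac\kappa2\sum_{m=1}^r\|\tu^m\|^2\le E^0+18\kappa\sum_{m=1}^r\|{\bf f}(t_m)\|_{-1}^2 .
$$
\end{theorem}

The next consequence will be used twice.

\begin{lemma}\label{le:gron}
Consider a solution of $(L)$ which vanishes for $m\le0$, and assume
$$
\langle\bF^{m+1},\ta^{m+1}\rangle\le C\big(\gamma^{m+1}+|\ta^*|+|\ta^*|^{1/2}\|\ta^*\|^{1/2}\big)\|\ta^{m+1}\| .
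$$
Then
$$
\max_m\big(E^m+|\ta^m|^2\big)+k\sum_m\big(\|\ta^m\|^2+|\delta q^m|_w^2\big)\le Ck\sum_m(\gamma^m)^2 .
$$
\end{lemma}
\begin{proof}
By Young's inequality, the right side of \eqref{energy} is at most
$$
\frac\kappa4\big(\|\ta^{m+1}\|^2+\|\ta^m\|^2+\|\ta^{m-1}\|^2\big)+C\kappa\big((\gamma^{m+1})^2+|\ta^m|^2+|\ta^{m-1}|^2\big).
$$
Sum over $m$, use $|\ta^j|^2\le2(E^j+E^{j-1})$, and apply the Gronwall lemma.
\end{proof}

\subsection{Regularity hypotheses and problems satisfied by the errors}

We assume that the solution of $(P)$ satisfies
\begin{description}
\item[(H1)] $\bu\in W^{2,\infty}(\bV)\cap H^3(\bL^2)\cap L^\infty(\bL^\infty\cap{\bf W}^{1,3})$ and $\nabla p\in H^2(\bX)$,
\end{description}
where $H^3(\bL^2)=H^3(0,T;\bL^2)$, and so on. We extend $\bu$ to $(-T,0)$ by a higher-order reflection, which preserves this regularity. For the starting values we assume
\begin{description}
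\item[(I)] $\|\bu^{-1}-\bu(-k)\|+\|\bu^0-\bu_0\|+\|\nabla(p^0-p(0))\|_{-1}\le C_0\,\eps$.
\end{description}
For instance, (I) holds for $\bu^0=\bu_0$, $\bu^{-1}=\bu_0-k\bu_t(0)$ and $p^0=p(0)$. Here $\bu_t(0)$ and $\nabla p(0)$ are the two Helmholtz components of ${\bf f}(0)+\Delta\bu_0-(\bu_0\cdot\nabla)\bu_0$.

For the estimates at each time level we consider flows started from rest:
\begin{description}
\item[(H2)] the extension of $(\bu,p,{\bf f})$ by zero to $t\le0$ satisfies (H1) and $\bu\in H^4(\bL^2)\cap W^{1,\infty}(\bL^\infty\cap{\bf W}^{1,3})$ on $(-T,T)$, and the starting values are zero.
\end{description}

Put $\bg^m=\nabla(p(t_m)-p(t_{m-1}))$ for $m\ge1$, $\bg^m={\bf 0}$ for $m\le0$, and $\bz^m=w\bg^m$. By (H1) and \eqref{wg},
\begin{equation}\label{zb}
\|\bg^m\|_\bX+\sum_{j=1}^M\|\delta\bg^j\|_\bX\le Ck,\qquad|\bz^m|\le Ck^2,\qquad\|\bz^m\|\le Ck^{3/2}.
\end{equation}
We compare $\tu^m$ with $\bu(t_m)+\bz^m$. This field vanishes on the boundary, and Sub-step 2 projects it exactly onto $\bu(t_m)$.

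More precisely, define
$$
\bU^m=\Pi\bu(t_m)+\by^m,\qquad P^m=Jp(t_m)+\pi,\qquad\bZ^m=\Pi(w\nabla\delta P^m),
$$
with $\bZ^m={\bf 0}$ for $m\le0$. Here $\pi=p^0-Jp(0)$, $\by^j=\bu^j-\Pi\bu(t_j)$ for $j=-1,0$, and $D\by^{m}={\bf 0}$ for $m\ge1$, that is, $\delta\by^{m}=\delta\by^{m-1}/3$. The errors are
$$
\te^m=\tu^m-\bU^m-\bZ^m,\qquad e_p^m=p^m-P^m,\qquad\be^m=\te^m-w\nabla\delta e_p^m ,
$$
and they vanish for $m\le0$. By (F1), $\be^m$ is orthogonal to $\nabla Q_*$. We also set
$$
\br^m=\bZ^m-w\nabla\delta P^m,\qquad\bxi^m=\bU^m+\bZ^m-\bu(t_m)-\bz^m,\qquad\bchi^m=\bz^m+\bxi^m ,
$$
with $\br^m={\bf 0}$ for $m\le0$. Then
$$
\bu^m=\bU^m+\br^m+\be^m,\qquad \bet^m:=\tu^m-\bu(t_m)=\bchi^m+\te^m .
$$
Insert these expressions in $(S_1)^{m+1}$ and use $(P)$ at $t_{m+1}$. We find that $(\te,\be,e_p)$ solves $(L)$ with $\bF=\bR_0+\bR_1-\bN$, where, at the level $m+1$,
\begin{align}
\bR_0&=\bu_t-D\bU-D\br+(1-w/\kappa)\nabla\delta(P-p),\nonumber\\
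\bR_1&=\Delta\bxi-\nabla(P-p)-\rho(\bg),\label{res}\\
\langle\bN,\bv\rangle&=c(\bu^*-\bu+\bet^*,\bu,\bv)+c(\bu^*+\bet^*,\bet,\bv).\nonumber
\end{align}
In these formulas $\bu$, $\bu^*$ and $p$ refer to the exact solution. Let $\bR=\bR_0+\bR_1$ and
$$
\TV(\bF)=\|\bF^1\|_{-1}+\sum_{m=2}^M\|\delta\bF^m\|_{-1}.
$$

\begin{lemma}[Consistency]\label{le:cons}
Let $h=0$. Under (H1) and (I),
\begin{gather}
\|\bR_0\|_{l^2(\bL^2)}+\TV(\bR_1)\le C\eps,\label{R1}\\
\|\bxi^m\|+\|\bz^m-K\bg^m\|+\|\nabla(P^m-p(t_m))\|_{-1}+|w\nabla\delta(P^m-p(t_m))|\le C\eps\label{R2}
\end{gather}
for each $m$ at which the terms are defined. Under (H2) the residuals vanish for $m\le0$, and
\begin{equation}\label{R3}
\|\delta_t\bR\|_{l^2(\bH^{-1})}+\|\delta_t\bxi\|_{l^2(\bH^1)}\le C\eps .
\end{equation}
\end{lemma}
\begin{proof}
Here $\br={\bf 0}$, $\bxi=\by$ and $P-p=\pi$. Thus $\bR_0=\bu_t-D\bu$ is the truncation error of BDF2, and $\bR_1=\Delta\by-\nabla\pi-\rho(\bg)$. By (I) and the geometric decay of $\delta\by^m$, we have $\TV(\Delta\by-\nabla\pi)\le Ck^2$. By (W3) and \eqref{zb}, $\TV(\rho(\bg))\le Ck^2$. Moreover $\bz-K\bg=K\rho(\bg)$, and $\|K\bF\|\le\|\bF\|_{-1}$. This proves \eqref{R1} and \eqref{R2}.

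Under (H2), $\by$ and $\pi$ vanish and $\|\delta_t\bg\|_{l^2(\bX)}\le Ck$. Then \eqref{R3} follows from (W3) and Taylor's formula.
\end{proof}

In the next three subsections, consistency is used only through \eqref{R1}--\eqref{R3}.

\subsection{$O(k^2)$-error estimates for the velocities}

\begin{theorem}\label{th:vel}
Let $\Omega$ be any bounded domain. Under (H1) and (I), Algorithm 1 satisfies
$$
\|\bu(t_m)-\bu^m\|_{l^\infty(\bL^2)}+\|\bu(t_m)-\tu^m\|_{l^\infty(\bL^2)}+\|\bu(t_m)-\hu^m\|_{l^2(\bH^1)}\le Ck^2 .
$$
The constant depends only on $T$, $C_w$, $C_0$, the norms in (H1) and an upper bound for the diameter of $\Omega$.
\end{theorem}
\begin{proof}
By \eqref{zb}, \eqref{R2} and Poincar\'e's inequality, $|\bchi|\le C\eps$ and $\|\bchi\|\le C(k^{3/2}+\eps)$. In particular $\|\bchi^*\|\,\|\bchi\|\le C\eps$. Since $c(\cdot,\te,\te)=0$,
$$
\langle\bN,\te\rangle=c(\bu^*-\bu+\bchi^*+\te^*,\bu,\te)+c(\bu^*,\bchi,\te)+c(\bchi^*,\bchi,\te)+c(\te^*,\bchi,\te).
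$$
Using \eqref{tri} and $\|\bu^*-\bu\|\le Ck^2$,
$$
|\langle\bN,\te\rangle|\le C\big(\eps+|\te^*|+|\te^*|^{1/2}\|\te^*\|^{1/2}\big)\|\te\| .
$$
Lemma~\ref{le:gron} applies with $\gamma=\eps+\|\bR\|_{-1}$. By \eqref{R1},
\begin{equation}\label{basic}
\max_m\big(|\be^m|^2+|\te^m|^2\big)+k\sum_m\big(\|\te^m\|^2+|\delta e_p^m|_w^2\big)\le C\eps^2 .
\end{equation}
The $\bL^2$ estimates follow from $\tu-\bu=\bchi+\te$ and $\bu^m-\bu(t_m)=\bxi^m+\be^m-w\nabla\delta(P^m-p(t_m))$. Finally,
\begin{equation}\label{hat}
\hu^m-\bu(t_m)=\bxi^m+\te^m+(\bz^m-K\bg^m)-K\nabla\delta(P^m-p(t_m))-K\nabla\delta e_p^m ,
\end{equation}
and \eqref{dual} gives $\|K\nabla q\|\le|q|_w$. We conclude by \eqref{R2} and \eqref{basic}.
\end{proof}

From \eqref{basic} and the inverse inequality, $\|\te^m\|\le C\eps/\varpi$. Therefore
\begin{equation}\label{eta}
|\bet^m|\le C\eps,\qquad\|\bet^m\|\le C(k^{3/2}+\eps/\varpi)\le C(k^{3/2}+h),\qquad\|\bet\|_{l^2(\bH^1)}\le C(k^{3/2}+\eps).
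\end{equation}

\subsection{$O(k^2)$-error estimates for the pressure}

In this subsection $\Omega$ is Lipschitz. The usual route to the pressure, followed in \cite{grn}, is to estimate the time differences of the errors. In general this would lose accuracy here, because $\bR_1$ jumps at $t=0$. We use instead resolvent estimates for $(L)$.

We need two known facts. Let $q\in L^2$ have zero mean, and let $|q|_*=\sup_{\psi\in H^1}|(q,\psi)|/|\nabla\psi|$.
\begin{itemize}
\item[(a)] There is $\mathcal Bq\in\bH^1_0$ with $\nabla\cdot\mathcal Bq=q$, $\|\mathcal Bq\|\le C|q|$ and $|\mathcal Bq|\le C|q|_*$ (Bogovski\u\i's operator, see \cite{ghh} and \cite[Section III.3]{galdi}).
\item[(b)] The zero-mean solution of $\Delta\psi=q$, $\partial_n\psi=0$ satisfies $\|\psi\|_{H^{5/4}}\le C|q|$ (see \cite{fmm,savare}).
\end{itemize}
Recall that $H^{1/4}=(L^2,H^1_0)_{1/4,2}$. Hence, for $0<\alpha\le2$, there is ${\bf x}_\alpha\in\bH^1_0$ with $|\nabla\psi-{\bf x}_\alpha|+\alpha\|{\bf x}_\alpha\|\le C\alpha^{1/4}|q|$. Put $\bv_\alpha={\bf x}_\alpha+\mathcal B(q-\nabla\cdot{\bf x}_\alpha)$. Since $|q-\nabla\cdot{\bf x}_\alpha|_*\le|\nabla\psi-{\bf x}_\alpha|$, we get
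\begin{equation}\label{valpha}
\bv_\alpha\in\bH^1_0,\qquad\nabla\cdot\bv_\alpha=q,\qquad|\bv_\alpha-\nabla\psi|+\alpha\|\bv_\alpha\|\le C\alpha^{1/4}|q| .
\end{equation}

\begin{lemma}\label{le:pres}
If a solution of $(L)$ vanishes for $m\le0$ and $\bF=\bF_0+\bF_1+\bF_2$, then
$$
\|q\|_{l^2(L^2)}\le C\Big(\|\bF_0\|_{l^2(\bL^2)}+\TV(\bF_1)+\varpi^{-1}\|\bF_2\|_{l^2(\bH^{-1})}\Big).
$$
\end{lemma}
\begin{proof}
For $m>M$, extend $\bF_0$ and $\bF_2$ by zero and $\bF_1$ by its last value, and solve $(L)$ for all $m$. By \eqref{energy} the solution grows at most polynomially. Let $\zeta=e^{-k+i\theta}$ with $|\theta|\le\pi$. In Steps 1--3 we write $\ba$, $q$, $\bF$ for the generating functions $\sum\ta^m\zeta^m$, $\sum q^m\zeta^m$, $\sum\bF^m\zeta^m$, and products are Hermitian.

Put $\bG=(1-\zeta)w\nabla q$. Then $\ba-\bG$ is orthogonal to $\nabla Q_*$, and
\begin{equation}\label{resolv}
\mu(\ba,\bv)+\frac\beta\kappa(\bG,\bv)+(\nabla\ba,\nabla\bv)+\zeta(\nabla q,\bv)=\langle\bF,\bv\rangle\qquad\forall\,\bv\in\bY,
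\end{equation}
where $\beta=(4\zeta-\zeta^2)/3$ and $\mu=(1-\zeta)(3-\zeta)/(2k)$. Let $\lambda=|1-\zeta|/k$. It is comparable to $1+|\theta|/k$, and
$$
1/2\le\lambda\le2/k,\qquad\lambda\le|\mu|\le2\lambda .
$$
For any splitting $\bF=\bF'+\bF''$ on $\bY$, set
$$
\Phi=\lambda^{-1/2}|\bF'|+\|\bF''\|_{-1},\qquad
\mathcal D^2=\|\ba\|^2+\int_\Omega\frac{|\bG|^2}w,\qquad\mathcal X^2=\lambda|\ba|^2+\mathcal D^2 .
$$
Note that $|\bG|\le\kappa^{1/2}\mathcal D$.

\medskip\noindent{\bf Step 1.} \emph{$\mathcal X\le C\Phi$.}

The sequence $\zeta^{-m}(\ba,q)$ solves $(L)$ with force $\zeta^{-m}\bF$, and its energy is nondecreasing in $m$. Applying \eqref{energy} to its real and imaginary parts, we get
\begin{equation}\label{Dbound}
\mathcal D^2\le6|\langle\bF,\ba\rangle|\le6\Phi\mathcal X .
\end{equation}
Let $d_*=J\nabla\cdot\ba$. For $\psi\in H^1$ we have $(d_*,\psi)=-(\bG,\nabla J\psi)$, so $|d_*|_*\le C|\bG|$. Hence $\bb=\Pi\mathcal Bd_*$ satisfies $\lambda^{1/2}|\bb|+\|\bb\|\le C\mathcal D$, and $\bv=\ba-\bb\in\bY$ is orthogonal to $\nabla Q_*$. In particular $\int_\Omega\bG\cdot\overline\bv/w=0$, and (W1) gives
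$$
\frac{|(\bG,\bv)|}\kappa=\Big|\int_\Omega\Big(\frac1w-\frac1\kappa\Big)\bG\cdot\overline\bv\Big|\le\mathcal D\|\bv\|\le C\mathcal D^2 .
$$
With this $\bv$, \eqref{resolv} yields $\lambda|\ba|^2\le C(\mathcal X\mathcal D+\mathcal D^2+\Phi\mathcal X)$. Young's inequality and \eqref{Dbound} give $\mathcal X^2\le C\Phi\mathcal X$.

\medskip\noindent{\bf Step 2.} \emph{$|q|\le C\lambda^{1/2}\Phi$.}

Let $\bv_0\in\bH^1_0$ have divergence $q$, and take $\bv=\Pi\bv_0$. Then $(\nabla q,\bv)=-|q|^2$, and \eqref{resolv} gives
\begin{equation}\label{infsup}
|q|^2\le C\Big(\lambda|(\ba,\bv)|+\kappa^{-1}|(\bG,\bv)|+\|\ba\|\,\|\bv\|+|\langle\bF,\bv\rangle|\Big).
\end{equation}
We have $(\bG,\bv)=-(1-\zeta)(q,\nabla\cdot(w\bv))$. Thus Step 1 and (W2) provide two bounds:
\begin{equation}\label{Gtwo}
\kappa^{-1}|(\bG,\bv)|\le C\min\big(k^{-1/2}\Phi,\ k\lambda|q|\big)\|\bv\| .
\end{equation}
With $\bv_0=\mathcal Bq$ we obtain $|q|\le C\lambda^{1/2}\Phi+C\min(k^{-1/2}\Phi,k\lambda|q|)$. If $k\lambda$ is below a fixed small constant, the last term is absorbed. Otherwise $k^{-1/2}\le C\lambda^{1/2}$.

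\medskip\noindent{\bf Step 3.} \emph{If $h^2\lambda\le1$ and $\alpha=\max(\lambda^{-1/2},k\lambda)$, then $|q|\le C\lambda^{1/2}\alpha^{1/4}\|\bF\|_{-1}$.}

Take $\bF'={\bf 0}$, so that $\Phi=\|\bF\|_{-1}$, and take $\bv=\Pi\bv_\alpha$ in \eqref{infsup}. Since $h\le\alpha$, it follows from \eqref{valpha}, (F1) and (F2) that
$$
|\bv-\nabla J\psi|\le C\alpha^{1/4}|q|,\qquad\|\bv\|\le C\alpha^{-3/4}|q| .
$$
Moreover $(\ba,\nabla J\psi)=(\bG,\nabla J\psi)$. By Step 1,
$$
\lambda|(\ba,\bv)|\le C\big(\lambda^{1/2}\alpha^{1/4}+\lambda k^{1/2}\big)\Phi|q|\le C\lambda^{1/2}\alpha^{1/4}\Phi|q| .
$$
By \eqref{Gtwo} and Step 2,
$$
\kappa^{-1}|(\bG,\bv)|\le Ck\lambda\,\alpha^{-3/4}|q|^2\le C\lambda^{1/2}\alpha^{1/4}\Phi|q| .
$$
The last two terms of \eqref{infsup} are at most $C\alpha^{-3/4}\Phi|q|$, and $\alpha^{-1}\le\lambda^{1/2}$. This proves the claim.

\medskip\noindent{\bf Step 4.} \emph{Return to the time variable.}

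We use Parseval's identity $k\sum e^{-2t_m}|q^m|^2=\frac k{2\pi}\int_{-\pi}^\pi|q|^2d\theta$, and treat the three forces separately. For $\bF_0$, Step 2 gives $|q|\le C|\bF_0|$.

When $h>0$, the inverse inequality represents any $\bF\in\bH^{-1}$ on $\bY$ by a function of $\bL^2$-norm at most $Ch^{-1}\|\bF\|_{-1}$. So Step 2 also gives
$$
|q|\le C\min(\lambda^{1/2},h^{-1})\|\bF\|_{-1}\le C\varpi^{-1}\|\bF\|_{-1},
$$
which settles $\bF_2$.

The generating function of $\bF_1$ has norm at most $\TV(\bF_1)/(k\lambda)$. We use Step 3 when $h^2\lambda\le1$, and the last bound otherwise. The contribution of $\bF_1$ to the Parseval integral is then at most
$$
C\TV(\bF_1)^2\Big(\int_{1/2}^{2/k}\big(\lambda^{-1/4}+(k\lambda)^{1/2}\big)\frac{d\lambda}\lambda+\int_{h^{-2}}^\infty\frac{d\lambda}{h^2\lambda^2}\Big)\le C\TV(\bF_1)^2,
$$
the second integral being absent when $h=0$.
\end{proof}

\begin{theorem}\label{th:pres}
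Let $\Omega$ be a bounded Lipschitz domain. Under (H1) and (I), Algorithm 1 satisfies
$$
\|p(t_m)-p^m\|_{l^2(L^2)}\le Ck^2 .
$$
\end{theorem}
\begin{proof}
Split $\bN=\bN_0+\bN_2$, with
$$
\bN_0=((\bu^*-\bu)\cdot\nabla)\bu+C(\bet^*,\bu)+(\bu^*\cdot\nabla)\bet,\qquad\bN_2=C(\bet^*,\bet).
$$
The first term of $\bN_0$ is $O(k^2)$ in $\bL^2$. In the other two we insert $\bet=\bz+(\bxi+\te)$. The part $\bxi+\te$ contributes $O(\eps)$ in $l^2(\bL^2)$, by \eqref{R2} and \eqref{basic}.

For the part $\bz=w\bg$, we have $\|\bz\|_{L^6}\le\kappa\|\bg\|_{L^6}\le Ck^2$. Next, let $u_i$ be a component of the exact velocity at any time. Then $u_i\bg\in\bH^1_0$ and $\|u_i\bg\|\le C\|\bg\|_{H^1}$. By (W2),
$$
|u_i\nabla\bz|\le\kappa|u_i\nabla\bg|+C_w\kappa\|u_i\bg\|\le Ck^2 .
$$
Therefore $\|\bN_0\|_{l^2(\bL^2)}\le C\eps$.

By \eqref{tri}, \eqref{eta} and the inequalities $k^{1/2}\le\varpi$, $\eps\le C\varpi^2$,
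$$
\varpi^{-1}\|\bN_2\|_{l^2(\bH^{-1})}\le C\varpi^{-1}(k^{3/2}+\eps/\varpi)(k^{3/2}+\eps)\le C\eps .
$$
Lemma~\ref{le:pres}, with $\bF_0=\bR_0-\bN_0$, $\bF_1=\bR_1$ and $\bF_2=-\bN_2$, gives $\|e_p\|_{l^2(L^2)}\le C\eps$. Finally $|P^m-p(t_m)|\le C\eps$ by \eqref{R2}.
\end{proof}

\subsection{$O(k^2)$-error estimates at each time level}

\begin{theorem}\label{th:unif}
Let $\Omega$ be any bounded domain. Under (H2), Algorithm 1 satisfies
$$
\|\bu(t_m)-\hu^m\|_{l^\infty(\bH^1)}+\|\nabla(p(t_m)-p^m)\|_{l^\infty(\bH^{-1})}\le Ck^2 .
$$
The constant depends only on $T$, $C_w$, the norms in (H2) and an upper bound for the diameter. If $\Omega$ is Lipschitz, the pressure error is therefore $O(k^2)$ in $l^\infty(L^2)$.
\end{theorem}
\begin{proof}
The error equation now holds also for $m\le0$, where all its terms vanish. Thus $(\delta_t\te,\delta_t\be,\delta_te_p)$ solves $(L)$ with zero starting values and force $\delta_t\bR-\delta_t\bN$. Denote the previous time level by the superscript $-$. For $\bv=\delta_t\te$, antisymmetry gives
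\begin{align*}
\langle\delta_t\bN,\bv\rangle={}&c(\delta_t(\bu^*-\bu+\bet^*),\bu,\bv)+c((\bu^*-\bu+\bet^*)^-,\delta_t\bu,\bv)\\
&+c(\delta_t\bu^*,\bet^-,\bv)+c(\delta_t\bet^*,\bet^-,\bv)+c(\bu^*+\bet^*,\delta_t\bchi,\bv).
\end{align*}
By \eqref{tri} and \eqref{eta}, the hypothesis of Lemma~\ref{le:gron} holds for $\ta=\delta_t\te$, with
$$
\gamma=\eps+\|\delta_t\bR\|_{-1}+|\delta_t(\bu^*-\bu)|+|\delta_t\bchi|+|\delta_t\bchi^*|+(k^{3/2}+h)\big(\|\delta_t\bchi\|+\|\delta_t\bchi^*\|\big).
$$
Since $\|\delta_t\bg\|_{l^2(\bX)}\le Ck$, it follows from \eqref{wg} and \eqref{R3} that
$$
\|\delta_t\bchi\|_{l^2(\bL^2)}\le C\eps,\qquad\|\delta_t\bchi\|_{l^2(\bH^1)}\le C(k^{3/2}+\eps).
$$
Hence $k\sum\gamma^2\le C\eps^2$, and Lemma~\ref{le:gron} gives
$$
|\delta_t\be^m|+\kappa^{1/2}|\delta_te_p^m|_w+\|\delta_t\te\|_{l^2(\bH^1)}\le C\eps .
$$
Consequently $\|\te^m\|\le C\eps$ and $|\delta e_p^m|_w\le Ck^{1/2}\eps$ for every $m$. The velocity estimate follows from \eqref{hat}.

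For $\bv\in\bY$, the error equation reads
$$
(\nabla e_p^m,\bv)=\langle\bR^{m+1}-\bN^{m+1},\bv\rangle-(\nabla\te^{m+1},\nabla\bv)-\big(D\be^{m+1}+\kappa^{-1}w\nabla\delta e_p^{m+1},\bv\big).
$$
We have $\|\bR^{m+1}\|_{-1}\le C\eps$ by summing \eqref{R3}, and $\|\bN^{m+1}\|_{-1}\le C\eps$ by \eqref{tri} and \eqref{eta}. Also $\kappa^{-1}|w\nabla\delta e_p|\le\kappa^{-1/2}|\delta e_p|_w\le C\eps$. So $|(\nabla e_p^m,\bv)|\le C\eps\|\bv\|$ for $m<M$. The same holds for $m=M$, by \eqref{dual} applied to $\delta e_p^M$. We conclude by (F1) and \eqref{R2}.
\end{proof}

\subsection{Additional estimates in smooth domains}

In a general domain, the end-of-step velocity inherits the wall condition in the weighted sense $\int_\Omega|\bu^m|^2/w<\infty$. In a smooth domain it satisfies the condition in the usual sense.

\begin{proposition}\label{pr:smooth}
Let $\Omega$ be of class $C^\infty$ and let $w$ solve \eqref{landscape}. Then $\bu^m\in\bV$ for all $m$. Under (H1) and (I), $\|\bu(t_m)-\bu^m\|_{l^2(\bH^1)}\le Ck^2$. Under (H2) the same bound holds in $l^\infty(\bH^1)$.
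\end{proposition}
\begin{proof}
The function $w$ is smooth up to the boundary, where $\nabla w\neq0$ by Hopf's lemma. In the variable $x/\sqrt\kappa$, the function $s=1-w/\kappa$ solves $\Delta s=s$ with boundary value $1$, and $0\le s\le1$. Local Schauder estimates thus give $\|\nabla^2w\|_{L^\infty}\le C$, uniformly in $k$.

Let $\ba\in C_c^\infty(\Omega)^3$, and let $\phi\in Q$ satisfy $(w\nabla\phi-\ba,\nabla q)=0$ for all $q\in Q$. We use the theorem of Baouendi and Goulaouic \cite{bg}: for a smooth weight vanishing simply at the boundary, the variational solution of $\nabla\cdot(w\nabla\phi)=f\in C^\infty(\overline\Omega)$ belongs to $C^\infty(\overline\Omega)$. Two integrations by parts give
$$
(\nabla\cdot\ba,\nabla w\cdot\nabla\phi)=\frac12\int_\Omega\big(|\nabla w|^2+w\Delta w\big)|\nabla\phi|^2-\int_\Omega w\,\nabla\phi\cdot(\nabla^2w)\nabla\phi .
$$
Hence $\int_\Omega|\nabla w|^2|\nabla\phi|^2\le C(\|\ba\|^2+|\phi|_w^2)$. The field $w\nabla\phi\in\bH^1_0$ has divergence $\nabla\cdot\ba$ and curl $\nabla w\times\nabla\phi$, so
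$$
\|w\nabla\phi\|\le C\big(\|\ba\|+|\phi|_w\big).
$$
By \eqref{dual} and density, the inclusion $w\nabla\phi\in\bH^1_0$ and this inequality extend to all $\ba\in\bH^1_0$.

The choice $\ba=\tu^m$ shows that $\bu^m\in\bV$. The choice $\ba=\te^m$ gives $\|\be^m\|\le C(\|\te^m\|+|\delta e_p^m|_w)$. Since $\bu^m-\bu(t_m)=\by^m+\be^m$, we conclude by \eqref{basic} and by the proof of Theorem~\ref{th:unif}.
\end{proof}

\section{Fully discrete scheme (Algorithm 2)}

\subsection{Finite element approximation and fully discrete scheme}

Let $\Omega$ be a Lipschitz polyhedron, not necessarily convex. We consider a shape-regular, quasi-uniform family of tetrahedral meshes of size $h$, in which each tetrahedron has an interior vertex. Let $\bY_h\subset\bH^1_0$ be the continuous piecewise quadratic fields, and $Q_h$ the continuous piecewise linear functions of zero mean.

The inverse inequality and (F2) are standard on such meshes, together with
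$$
|q-Jq|+h|\nabla(q-Jq)|\le Ch^2\|q\|_{H^2}.
$$
To construct $\Pi$, we use the inequality of Bercovier and Pironneau \cite{bp},
$$
|\nabla q|\le C\sup_{\bv\in\bY_h}\frac{(\bv,\nabla q)}{|\bv|}\qquad\forall\,q\in Q_h .
$$
It follows by taking $\bv=\sum_eb_e({\bf t}_e\cdot\nabla q){\bf t}_e$, where $e$ runs over the interior edges, with unit tangents ${\bf t}_e$ and quadratic bubbles $b_e$.

Let $\Pi_0$ be the $\bL^2$-projector onto $\bY_h$. For $\bv\in\bL^2$, let ${\bf c}\in\bY_h$ be the field of least $\bL^2$-norm such that $({\bf c},\nabla q)=(\bv-\Pi_0\bv,\nabla q)$ for all $q\in Q_h$. Then $|{\bf c}|\le C|\bv-\Pi_0\bv|$. By the inverse inequality, $\Pi\bv=\Pi_0\bv+{\bf c}$ is a projector which satisfies (F1). For $\bv\in\bH^1_0$ it also satisfies
$$
|\bv-\Pi\bv|\le Ch^2\|\bv\|_{H^2},\qquad\|\bv-\Pi\bv\|\le Ch^2\|\bv\|_{H^3}.
$$

\medskip\noindent{\bf Algorithm 2.}
\begin{description}
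\item[Initialization:] Take $p_h^0\in Q_h$ and $\bu_h^{-1},\bu_h^0\in\bY_h$ orthogonal to $\nabla Q_h$. Set $\tu_h^j=\bu_h^j$ for $j=-1,0$.
\item[Sub-step 1:] Find $\tu_h^{m+1}\in\bY_h$ such that, for all $\bv\in\bY_h$,
$$
\Big(\frac{3\tu_h^{m+1}-4\bu_h^m+\bu_h^{m-1}}{2k},\bv\Big)+c(\tu_h^*,\tu_h^{m+1},\bv)+(\nabla\tu_h^{m+1},\nabla\bv)+(\nabla p_h^m,\bv)=\langle{\bf f}(t_{m+1}),\bv\rangle .
$$
\item[Sub-step 2:] Find $p_h^{m+1}\in Q_h$, and define $\bu_h^{m+1}$, by
$$
(w\nabla\delta p_h^{m+1},\nabla q)=(\tu_h^{m+1},\nabla q)\quad\forall\,q\in Q_h,\qquad\bu_h^{m+1}=\tu_h^{m+1}-w\nabla\delta p_h^{m+1}.
$$
\end{description}
We define $\hu_h^m$ by \eqref{post}, where $K$ is now the Galerkin solution operator in $\bY_h$. This is the case $(\bY,Q_*)=(\bY_h,Q_h)$ of Section 1. In particular, Theorem~\ref{th:stab} holds for Algorithm 2 with the same constants. Condition (I) holds, for example, if $\Pi$ and $J$ are applied to the starting values given in Section 1.4, under (H3) below.

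\subsection{Problems related to the spatial errors}

The field $w\bg$ has a layer of width $\sqrt k$. The next lemma shows that the mesh need not resolve it.

\begin{lemma}\label{le:layer}
For all $\bg\in\bX$, $\ \|(I-\Pi)(w\bg)\|\le C\big(k+\sqrt{kh}\big)\|\bg\|_\bX$.
\end{lemma}
\begin{proof}
Let $\|\bg\|_\bX=1$ and $\tau=\sqrt\kappa$. Let $\bv\in\bH^1_0$ solve $\kappa^{-1}\bv-\Delta\bv=\bg$. By (W3), $\|w\bg-\bv\|\le Ck$, so it suffices to approximate $\bv$.

In a Lipschitz domain, $\int_{\{d<\tau\}}|\bg|^2\le C\tau\|\bg\|_{H^1}^2$. Hence $\bg_1=\min(1,d/\tau)\,\bg$ satisfies $|\bg-\bg_1|+\tau\|\bg_1\|\le C\tau^{1/2}$. The field $\bv_1=\bv-\kappa\bg_1\in\bH^1_0$ solves
$$
\kappa^{-1}\bv_1-\Delta\bv_1=\bg-\bg_1+\kappa\Delta\bg_1,
$$
so that $\tau^{-1}|\bv_1|+\|\bv_1\|\le C\tau^{3/2}$. It follows that
$$
\|\bv\|\le C\tau^{3/2},\qquad|\Delta\bv|=|\bg-\bg_1-\kappa^{-1}\bv_1|\le C\tau^{1/2}.
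$$
We use Savar\'e's estimate \cite{savare} for the Dirichlet problem in Lipschitz domains,
$$
\|\bv\|_{B^{3/2}_{2,\infty}}\le C\|\bv\|^{1/2}|\Delta\bv|^{1/2},\qquad B^{3/2}_{2,\infty}=(H^1,H^2)_{1/2,\infty}.
$$
Its right side is at most $C\tau$. Interpolating the $H^1$ and $H^2$ bounds of the Scott-Zhang operator, we get $\inf_{\bv_h\in\bY_h}\|\bv-\bv_h\|\le Ch^{1/2}\tau$. Since $\Pi$ is an $\bH^1$-stable projector, the lemma follows.
\end{proof}

We now add the spatial regularity required by the elements, on $(-T,T)$:
\begin{description}
\item[(H3)] $\bu\in H^1(\bH^3)$;
\item[(H4)] $\bu\in H^2(\bH^2)$ and $\nabla p\in H^3(\bL^2)$.
\end{description}

\begin{lemma}\label{le:consh}
For Algorithm 2, \eqref{R1} and \eqref{R2} hold under (H1), (H3) and (I). Under (H2), (H3) and (H4), the residuals vanish for $m\le0$ and \eqref{R3} holds.
\end{lemma}
\begin{proof}
We estimate the terms of \eqref{res}. Note that $\bZ^m-\bz^m$ and $\br^m$ depend linearly on $\bg^m$, through maps which do not depend on $m$.

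\medskip\noindent{\bf Step 1.} \emph{The term $\bR_1$.} For $m\ge1$,
$$
\bZ^m-\bz^m=\Pi\big(w\nabla(J-I)\delta p(t_m)\big)+(\Pi-I)\bz^m .
$$
By the inverse inequality, the first term has $\bH^1$-norm at most $Ch^{-1}\kappa h\|\bg^m\|_{H^1}$. Together with Lemma~\ref{le:layer}, this gives
\begin{equation}\label{Zz}
\|\bZ^m-\bz^m\|\le C\big(k+\sqrt{kh}\big)\|\bg^m\|_\bX .
\end{equation}
Now $\bxi=(\Pi-I)\bu+\by+(\bZ-\bz)$ and $P-p=(J-I)p+\pi$. By (I), $\|\by^{-1}\|+\|\by^0\|+|\pi|\le C\eps$. Applying \eqref{Zz} also to differences, and using \eqref{zb},
$$
\max_m\big(\|\bxi^m\|+|P^m-p(t_m)|\big)+\TV(\bR_1)\le C\big(h^2+\eps+k^2+k^{3/2}h^{1/2}\big)\le C\eps .
$$

\medskip\noindent{\bf Step 2.} \emph{The term $\bR_0$.} First,
$$
\bu_t-D\bU=(I-\Pi)\bu_t+\Pi(\bu_t-D\bu)
$$
is $O(\eps)$ in $l^2(\bL^2)$. For the first term we use $|(I-\Pi)\bu_t|\le Ch^2\|\bu_t\|_{H^2}$. If $\bu_t$ is not bounded in $\bH^2$, we write instead $\bu_t-D\bU=(\bu_t-D\bu)+(I-\Pi)D\bu$ and use $\|D\bu\|_{l^2(\bH^2)}\le C\|\bu_t\|_{L^2(\bH^2)}$. Next, $|\nabla\delta(P-p)|\le Ch\|\bg\|_{H^1}\le Chk$.

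It remains to treat $\br^m=(\Pi-I)(w\nabla\delta P^m)$. We have
$$
|\br^1|\le C\kappa h\|\bg^1\|_{H^1}+Ch\|\bz^1\|\le Chk^{3/2},
$$
and for $m\ge2$,
$$
|\delta\br^m|\le C\kappa|\delta\bg^m|\le Ck^2\int_{t_{m-2}}^{t_m}|\nabla p_{tt}|\,dt .
$$
Since $D\br^{m+1}=(3\delta\br^{m+1}-\delta\br^m)/(2k)$, we get $\|D\br\|_{l^2(\bL^2)}\le C(hk+k^2)$. This completes \eqref{R1}.

\medskip\noindent{\bf Step 3.} \emph{End of \eqref{R2}.} Only $\bz-K\bg$ is left. For $\bv\in\bY_h$,
$$
\kappa^{-1}(\bz-K\bg,\bv)+(\nabla(\bz-K\bg),\nabla\bv)=\langle\rho(\bg),\bv\rangle .
$$
Taking $\bv=\Pi\bz-K\bg$, we find
$$
\|\bz-K\bg\|\le C\big(\|(I-\Pi)\bz\|+\kappa^{-1/2}|(I-\Pi)\bz|+\|\rho(\bg)\|_{-1}\big)\le C\big(k^2+k^{3/2}h^{1/2}+hk\big)\le C\eps .
$$

\medskip\noindent{\bf Step 4.} \emph{Time differences.} Under (H2), $\by$ and $\pi$ vanish. All the other terms of $\bR$ and $\bxi$ are linear in $(\bu,p)$ and invariant under time shifts, so they vanish for $m\le0$ and we may apply the previous bounds to $(\delta_t\bu,\delta_tp)$. Using $\|\delta_t\bg\|_{l^2(\bX)}\le Ck$, we obtain
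$$
\|\delta_t\bxi\|_{l^2(\bH^1)}+\|\delta_t\bR_1\|_{l^2(\bH^{-1})}\le C\eps,
$$
$$
\|\delta_t\bR_0\|_{l^2(\bL^2)}\le C\big(k^2\|\bu\|_{H^4(\bL^2)}+h^2\|\bu\|_{H^2(\bH^2)}+k^2\|\nabla p\|_{H^3(\bL^2)}+hk\|\nabla p\|_{H^2(\bX)}\big).
$$
This is \eqref{R3}.
\end{proof}

\subsection{$O(k^2+h^2)$-error estimates for velocity and pressure}

\begin{theorem}\label{th:fe}
Let $\Omega$ be a Lipschitz polyhedron and $w$ an admissible weight. Under (H1), (H3) and (I), for all $h$ and all $k\le1$,
$$
\|\bu(t_m)-\tu_h^m\|_{l^\infty(\bL^2)}+\|\bu(t_m)-\hu_h^m\|_{l^2(\bH^1)}+\|p(t_m)-p_h^m\|_{l^2(L^2)}\le C(k^2+h^2).
$$
Under (H2), (H3) and (H4),
$$
\|\bu(t_m)-\hu_h^m\|_{l^\infty(\bH^1)}+\|p(t_m)-p_h^m\|_{l^\infty(L^2)}\le C(k^2+h^2).
$$
\end{theorem}
\begin{proof}
The proofs of Theorems~\ref{th:vel}, \ref{th:pres} and \ref{th:unif} were given for the pair $(\bY,Q_*)$, with $\eps=k^2+h^2$. They use only (F1), (F2), the inverse inequality and \eqref{R1}--\eqref{R3}. These properties hold for $(\bY_h,Q_h)$ by Section 2.1 and Lemma~\ref{le:consh}.
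\end{proof}

\section{Conclusions}

A suitable weight in the projection step removes the order reduction of the second-order incremental scheme. The resulting method is linear and fully segregated, has no parameter to tune, and solves the same number of scalar problems per step as the classical one. Stability comes from the Hardy inequality (W1), and accuracy from the fact that $w\bg$ approximates $(\kappa^{-1}-\Delta)^{-1}\bg$ up to the wall. For the weight \eqref{landscape}, neither property depends on the geometry. In convex polyhedra, the weight can be given in closed form.

The analysis has the following limits. We assume a regular exact solution, which involves the compatibility conditions of \cite{hr} at $t=0$ and excludes the usual singularities at reentrant edges. The estimates in $l^\infty(\bH^1\times L^2)$ are proved only for flows started from rest. The weight is treated as a known coefficient and all integrals are exact, so the effect of quadrature, or of approximating \eqref{landscape} in a non-convex domain, is not studied. No numerical experiments are reported.

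\begin{thebibliography}{99}

\bibitem{adfjm} D.N.~Arnold, G.~David, M.~Filoche, D.~Jerison, S.~Mayboroda. Localization of eigenfunctions via an effective potential. \emph{Comm. Partial Differential Equations} 44 (2019), 1186--1216.

\bibitem{bg} M.S.~Baouendi, C.~Goulaouic. R\'egularit\'e et th\'eorie spectrale pour une classe d'op\'erateurs elliptiques d\'eg\'en\'er\'es. \emph{Arch. Rational Mech. Anal.} 34 (1969), 361--379.

\bibitem{bp} M.~Bercovier, O.~Pironneau. Error estimates for finite element method solution of the Stokes problem in the primitive variables. \emph{Numer. Math.} 33 (1979), 211--224.

\bibitem{chorin} A.J.~Chorin. Numerical solution of the Navier-Stokes equations. \emph{Math. Comp.} 22 (1968), 745--762.

\bibitem{fmm} E.~Fabes, O.~Mendez, M.~Mitrea. Boundary layers on Sobolev-Besov spaces and Poisson's equation for the Laplacian in Lipschitz domains. \emph{J. Funct. Anal.} 159 (1998), 323--368.

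\bibitem{fm} M.~Filoche, S.~Mayboroda. Universal mechanism for Anderson and weak localization. \emph{Proc. Natl. Acad. Sci. USA} 109 (2012), 14761--14766.

\bibitem{galdi} G.P.~Galdi. \emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations}, 2nd ed. Springer, 2011.

\bibitem{ghh} M.~Gei\ss ert, H.~Heck, M.~Hieber. On the equation ${\rm div}\,u=g$ and Bogovski\u\i's operator in Sobolev spaces of negative order. \emph{Oper. Theory Adv. Appl.} 168 (2006), 113--121.

\bibitem{guermond} J.-L.~Guermond. Un r\'esultat de convergence d'ordre deux en temps pour l'approximation des \'equations de Navier-Stokes par une technique de projection incr\'ementale. \emph{M2AN Math. Model. Numer. Anal.} 33 (1999), 169--189.

\bibitem{gms} J.-L.~Guermond, P.~Minev, J.~Shen. An overview of projection methods for incompressible flows. \emph{Comput. Methods Appl. Mech. Engrg.} 195 (2006), 6011--6045.

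\bibitem{gs03} J.-L.~Guermond, J.~Shen. A new class of truly consistent splitting schemes for incompressible flows. \emph{J. Comput. Phys.} 192 (2003), 262--276.

\bibitem{gs04} J.-L.~Guermond, J.~Shen. On the error estimates for the rotational pressure-correction projection methods. \emph{Math. Comp.} 73 (2004), 1719--1737.

\bibitem{grn} F.~Guill\'en-Gonz\'alez, M.V.~Redondo-Neble. Optimal first-order error estimates of a fully segregation scheme for the Navier-Stokes equations. arXiv:1411.7074 (2014).

\bibitem{hr} J.G.~Heywood, R.~Rannacher. Finite element approximation of the nonstationary Navier-Stokes problem I. \emph{SIAM J. Numer. Anal.} 19 (1982), 275--311.

\bibitem{hs23} F.~Huang, J.~Shen. Stability and error analysis of a second-order consistent splitting scheme for the Navier-Stokes equations. \emph{SIAM J. Numer. Anal.} 61 (2023), 2408--2433.

\bibitem{hs25} F.~Huang, J.~Shen. Stability and error analysis of a new class of higher-order consistent splitting schemes for the Navier-Stokes equations. arXiv:2507.01296 (2025).

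\bibitem{llp} J.-G.~Liu, J.~Liu, R.L.~Pego. Stability and convergence of efficient Navier-Stokes solvers via a commutator estimate. \emph{Comm. Pure Appl. Math.} 60 (2007), 1443--1487.

\bibitem{mxz} S.~Mao, R.~Xi, M.~Zhang. A second-order decoupled finite element method for Navier-Stokes with optimal fully discrete error estimates for both velocity and pressure. arXiv:2612.30121 (2026).

\bibitem{savare} G.~Savar\'e. Regularity results for elliptic equations in Lipschitz domains. \emph{J. Funct. Anal.} 152 (1998), 176--201.

\bibitem{temam} R.~Temam. Sur l'approximation de la solution des \'equations de Navier-Stokes par la m\'ethode des pas fractionnaires II. \emph{Arch. Rational Mech. Anal.} 33 (1969), 377--385.

\bibitem{tmv} L.J.P.~Timmermans, P.D.~Minev, F.N.~Van de Vosse. An approximate projection scheme for incompressible flow using spectral elements. \emph{Int. J. Numer. Methods Fluids} 22 (1996), 673--688.

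\bibitem{simplex} J.P.~Van Doormaal, G.D.~Raithby. An evaluation of the segregated approach for predicting incompressible fluid flows. ASME Paper 85-HT-9 (1985).

\bibitem{vankan} J.~Van Kan. A second-order accurate pressure-correction scheme for viscous incompressible flow. \emph{SIAM J. Sci. Stat. Comput.} 7 (1986), 870--891.

\end{thebibliography}

\end{document}
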